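\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\conn}{\leftrightarrow}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{exmp}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\title[The nonuniqueness phase on $G\times\Z$]{The nonuniqueness phase of percolation on $G\times\Z$\\ can be any countable union of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of infinite clusters of Bernoulli bond percolation on $G\times\Z$ when $G$ is strongly amenable, that is, has no nonamenable subgraph. Benjamini and Kozma asked whether this number can be infinite on a whole interval of parameters. We show that it can, even when there is no percolation at the critical point. We then determine which sets of parameters occur. On every graph the nonuniqueness set is a countable union of intervals. Conversely, for every such union $S\subseteq[\delta,1/2-\delta]$ we construct a strongly amenable tree $G$ of bounded degree such that, for $p\ge\delta$, there are infinitely many infinite clusters if $p\in S$ and exactly one otherwise. In particular nonuniqueness can hold precisely at the rational points of an interval.
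\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In Bernoulli bond percolation each edge of a graph is open with probability $p$, independently of the others, and one studies the connected components (clusters) of the open subgraph. On quasi-transitive graphs the number of infinite clusters is governed by amenability. In the amenable case there is at most one \cite{BuK,HJ}. On the product of a regular tree with $\Z$ there are infinitely many for an interval of values of $p$ \cite{GN,H1}. The conjecture of \cite{BS} that this happens on all nonamenable quasi-transitive graphs is proved in the recent preprint \cite{O}. On all quasi-transitive graphs uniqueness is monotone in $p$ \cite{HP,S}, so the nonuniqueness phase is a single interval.

A product $G\times\Z$ with an arbitrary first factor has much less symmetry, yet the number of infinite clusters is still almost surely $0$, $1$ or $\infty$. Sznitman asked whether amenability of $G$ excludes the last value. Benjamini and Kozma \cite{BK} observed that it does not, because an amenable graph may contain a regular tree. They proposed to assume instead that $G$ is \emph{strongly amenable}, meaning that all its subgraphs are amenable. They found such a $G$, of subexponential growth, with infinitely many infinite clusters at the critical point $p_c$. They asked whether, for strongly amenable $G$, this can happen for every $p$ in an interval. They also noted the lack of an example with no percolation at $p_c$ and nonuniqueness at some $p>p_c$.

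We answer the question in the affirmative and provide the missing example (Theorem~\ref{th:window}(4) and Example~\ref{ex:interval}). Our main result, Theorem~\ref{th:main}, says more: inside any compact subset of $(0,1/2)$, strong amenability puts no restriction at all on the nonuniqueness set. The only restriction is the one valid for all graphs, namely that this set be a countable union of intervals. For trees the value $1/2$ cannot be increased (Remark~\ref{rem:half}). Our trees grow exponentially, so we do not address the variant of the question, also raised in \cite{BK}, in which $G$ has polynomial growth.

It was known that uniqueness on $G\times\Z$ need not be monotone: in \cite{BK} this is shown by joining a regular tree to a lattice. Analogous effects were found by Salzano and Schonmann \cite{SS1,SS2} for complete convergence of the contact process, and by Bertacchi and Zucca \cite{BZ} for strong local survival of branching random walks. We use a principle common to these examples: survival while avoiding a set is unaffected by changes made on that set. Here the set is infinite, and its density is tuned so that it can be avoided exactly up to a prescribed parameter. We also use Hutchcroft's $\ell^2$ boundedness condition \cite{H2}, and trees in which vertices of high degree are separated by long paths, as in \cite{PS}.

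The paper is organized as follows. Section~\ref{sec:basic} fixes the notation and introduces the cells from which our trees are assembled. Section~\ref{sec:results} contains the statements: a necessary condition, a criterion for uniqueness, the construction of a single interval and the main theorem. Section~\ref{sec:examples} gives examples. The proofs are collected in Section~\ref{sec:proofs}.

\section{Basic definitions and preliminaries}\label{sec:basic}

\subsection{Percolation on products with $\Z$}

Let $G$ be a connected, locally finite graph. The \emph{fibre} over a vertex $x$ is $F_x:=\{x\}\times\Z$, and the second coordinate is the \emph{height}. Edges of the Cartesian product $G\times\Z$ are \emph{vertical} if they lie in a fibre and \emph{horizontal} otherwise. We write $\pr_p$ for the law of percolation with parameter $p\in(0,1)$, and set
\[
\cN(G):=\{p\in(0,1)\colon \pr_p(G\times\Z\text{ has at least two infinite clusters})>0\}.
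\]

\begin{defn}
A cluster is \emph{recurrent} if it contains infinitely many points of some fibre. It is \emph{transient} if it is infinite and not recurrent.
\end{defn}

\begin{rem}\label{rem:ergodic}
If a transient cluster exists with positive probability, then almost surely there are infinitely many. Indeed, for some $x$ there is a positive probability that $(x,0)$ is the highest point in $F_x$ of a transient cluster. By ergodicity of the vertical shift, infinitely many points of $F_x$ have this property.
\end{rem}

Besides the Harris and BK inequalities \cite[Chapter 2]{G}, we use the following classical facts.
\begin{enumerate}
\item[(F1)] If $E$ is an increasing event depending on finitely many edges and $p<p'$, then $\pr_{p'}(E)\ge\pr_p(E)^{\gamma}$, where $\gamma=\log p'/\log p<1$ \cite[Theorem 2.38]{G}. This extends to increasing unions of such events.
\item[(F2)] On $\Z^2$ the mean cluster size is finite for $p<1/2$. If horizontal and vertical edges have parameters $p_1,p_2$ with $p_1+p_2>1$, there is an infinite cluster \cite[Chapters 5 and 11]{G}.
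\item[(F3)] An amenable quasi-transitive graph has almost surely at most one infinite cluster \cite{BuK,HJ}.
\end{enumerate}

\subsection{Strong amenability}\label{subsec:amenable}

A graph is \emph{amenable} if $\inf|\partial U|/|U|=0$, where $U$ ranges over finite nonempty sets of vertices and $\partial U$ is the edge boundary. It is \emph{strongly amenable} if all its nonempty subgraphs are amenable.

Call a ray (an infinite self-avoiding path) of $G$ \emph{thin} if there are finite sets $U$ with $|\partial U|\le2$ containing arbitrarily many of its vertices. If all rays of $G$ are thin, then $G$ is strongly amenable. Indeed, a subgraph either has a finite component or contains a ray, and in the second case we intersect it with the sets $U$.

\subsection{The connectivity matrix}

A subgraph $X$ of $G\times\Z$ is \emph{invariant} if it is preserved by vertical shifts. For such $X$ put
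\[
\chi^X_p(x,y):=\sum_{t\in\Z}\pr_p\big((x,0)\conn(y,t)\text{ in }X\big),
\]
and write $\chi_p^G$ when $X=G\times\Z$. This matrix is symmetric and increases with $X$ and with $p$. We denote by $\|\cdot\|\in[0,\infty]$ the $\ell^2$ operator norm. By (F2), $\|\chi_p^\Z\|<\infty$ for $p<1/2$. If $\|\chi^G_p\|<\infty$, then almost surely no cluster is recurrent.

\subsection{Cells}\label{subsec:cells}

A \emph{cell} is a finite rooted tree $Q$ with $d\ge2$ distinguished leaves, the \emph{exits}, which form one orbit of a group of root-preserving automorphisms. Let $\widehat Q$ be $Q\times\Z$ without the vertical edges over the exits. If $o$ is the root and $v$ is an exit, define
\[
q_p(Q):=\pr_p\big((o,0)\conn F_v\text{ in }\widehat Q\big),\qquad \chi_p(Q):=\chi_p^{\widehat Q}(o,v),
\]
and $m_p(Q):=d\,q_p(Q)$, $\bar m_p(Q):=d\,\chi_p(Q)$. Clearly $m_p(Q)\le\bar m_p(Q)$.

A sequence of cells determines a tree $W(Q_0,Q_1,\dots)$. Its root $o$ is the \emph{junction} of generation $0$. At each junction of generation $k$ we root a copy of $Q_k$, whose exits are junctions of generation $k+1$. We write $T(Q):=W(Q,Q,\dots)$.

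The graphs $\widehat Q$ of the various copies partition the edges of the product. Starting from a point over a junction, consider the exits whose fibres it reaches within its cell, select one reached point in each of these fibres, and iterate. This gives the \emph{embedded branching process}, whose offspring mean in generation $k$ is $m_p(Q_k)$.

\begin{defn}
A cell $Q$ is \emph{admissible at $p$} if $m_p(Q)>1$ and $\|\chi_p^{T(Q)}\|<\infty$.
\end{defn}

By monotonicity, the parameters at which $Q$ is admissible form an interval.

\section{Conditions for uniqueness and nonuniqueness}\label{sec:results}

\subsection{A necessary condition}

Throughout the paper, a single point counts as an interval.

\begin{pro}\label{pro:necessary}
For every $G$, the set $\cN(G)$ is a countable union of intervals.
\end{pro}

\subsection{Absorbing sets}

Fix $\delta\in(0,1/4)$ and an even integer $n$ with $(1-\delta^3)^{n/2}<\delta$. Let $H$ be the tree obtained from $\Z$ by attaching $n$ leaves to each vertex. Given a tree $W$ and a nonempty set $A$ of its vertices, we form $W[A]$ as follows: for each $v\in A$ take a copy $H_v$ of $H$, and join its origin $v^*$ to $v$ by an edge.

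\begin{pro}\label{pro:absorb}
Let $p\ge\delta$. Almost surely $W[A]\times\Z$ has exactly one recurrent cluster. Moreover, each of its transient clusters contains a transient cluster of $W\times\Z$ which meets only finitely many fibres over $A$.
\end{pro}

Thus uniqueness holds as soon as the transient clusters of $W\times\Z$ cannot escape from $A$.

\subsection{Prescribing the nonuniqueness phase}

The first result supplies the raw material for the construction.

\begin{teo}\label{th:cells}
For every $p\in(0,1/2)$ there is a cell which is admissible on an open interval containing $p$.
\end{teo}

The second one cuts out of such an interval any compact subinterval, possibly a point.

\begin{teo}\label{th:window}
Let $a\le b$ and let $Q$ be admissible at $a$ and at $b$. There are a subtree $W$ of $T(Q)$, with root $o$, and a nonempty set $A$ of its vertices with the following properties.
\begin{enumerate}
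\item If $p<a$, then almost surely $W\times\Z$ has no infinite cluster.
\item If $p\in[a,b]$, then with positive probability the cluster of $(o,0)$ in $W\times\Z$ is transient and has finitely many points in $A\times\Z$.
\item If $p>b$, then almost surely every transient cluster of $W\times\Z$ meets infinitely many fibres over $A$.
\end{enumerate}
Every ray of $W$ contains arbitrarily long runs of vertices which have degree $2$ and are not in $A$. Furthermore:
\begin{enumerate}
\item[(4)] $T(Q)$ has a strongly amenable subtree $W'$ such that $W'\times\Z$ almost surely has no infinite cluster if $p\le a$, and infinitely many if $p\in(a,b]$.
\end{enumerate}
\end{teo}

Combining countably many of these trees we obtain the converse of Proposition~\ref{pro:necessary}.

\begin{teo}\label{th:main}
Let $\delta\in(0,1/4)$ and $S\subseteq[\delta,1/2-\delta]$. The following are equivalent.
\begin{enumerate}
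\item $S$ is a countable union of intervals.
\item There is a strongly amenable tree $G$ of bounded degree such that, for each $p\in[\delta,1)$, the graph $G\times\Z$ has almost surely infinitely many infinite clusters if $p\in S$, and exactly one if $p\notin S$.
\item $S=\cN(G)\cap[\delta,1)$ for some connected, locally finite graph $G$.
\end{enumerate}
\end{teo}

We make no assertion about the tree in (2) for $p<\delta$.

\section{Examples}\label{sec:examples}

The first example answers the question of \cite{BK} with explicit constants. It does not rely on Theorem~\ref{th:cells}.

\begin{exmp}\label{ex:interval}
Let $Q$ consist of a root adjacent to $d$ exits, so that $T(Q)$ is the $d$-ary tree and $m_p(Q)\ge dp$. The adjacency matrix $\mathsf A$ of $T(Q)$ has norm at most $2\sqrt d$, and counting paths gives $\chi_p^{T(Q)}\le\sum_{r\ge0}p^r(\mathsf A+2I)^r$. Hence $Q$ is admissible for $1/d<p<1/(2\sqrt d+2)$.

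Take $d=100$ in Theorem~\ref{th:window}(4). We obtain a strongly amenable tree $W'$, with degrees at most $101$, such that $p_c(W'\times\Z)=1/99$. There is no infinite cluster at $p_c$, and there are infinitely many for every $p\in(1/99,1/23]$.
\end{exmp}

The second example shows how far uniqueness is from being monotone.

\begin{exmp}
Take $\delta=1/10$. By Theorem~\ref{th:main} there is a strongly amenable tree for which, in $[\delta,1)$, uniqueness fails exactly at the rational points of $[1/5,2/5]$. There is another one for which, in $[1/5,2/5]$, uniqueness holds exactly on a prescribed Cantor set. By Proposition~\ref{pro:necessary}, uniqueness can never fail exactly on a Cantor set.
\end{exmp}

\begin{rem}\label{rem:half}
If $G$ is an infinite tree, then $\cN(G)\subseteq(0,1/2]$. Indeed, for $p>1/2$ the half-plane has a unique infinite cluster, which contains a given boundary point with positive probability. A transient cluster would meet all the fibres over some ray, and beyond each of them lies a half-plane. The proof of Proposition~\ref{pro:absorb}, with these half-planes in place of the graphs $H_v\times\Z$, shows that there is one recurrent cluster and no transient one.
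\end{rem}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{pro:necessary}]
For vertices $z,w$ of $G\times\Z$ let $f_{zw}(p):=\pr_p(z\conn\infty,\,w\conn\infty)$ and $g_{zw}(p):=\pr_p(z\conn\infty,\,z\conn w)$. Then $\cN(G)$ is the union, over $z,w$ and rational $r$, of the sets $\{p\colon g_{zw}(p)<r<f_{zw}(p)\}$. Both functions are nondecreasing, so each of these sets is an interval.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:absorb}]
We first check that $H\times\Z$ percolates. Split the leaves at each $x\in\Z$ into two equal groups, one for even and one for odd heights. Call the pair $(x,t),(x,t+1)$ \emph{bridged} if the path $(x,t),(y,t),(y,t+1),(x,t+1)$ is open for some leaf $y$ in the group of $t$. These events use disjoint sets of edges and have probability larger than $1-\delta\ge1-p$. By (F2) and (F3), $H_v\times\Z$ has a unique infinite cluster $I_v$, and $\theta:=\pr_p((v^*,0)\in I_v)>0$.

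Fix an enumeration of the edges. We explore the cluster of a point by repeatedly examining the first unexamined edge incident to the part already found. The states of the edges examined are i.i.d. Consequently, for any fixed infinite set $E$ of edges, almost surely
\begin{equation}\label{eq:edges}
\text{a cluster incident to infinitely many edges of $E$ contains infinitely many of them.}
\end{equation}
The same holds conditionally on the configuration in $H_v\times\Z$, if $E$ is determined by that configuration and contains no edge of $H_v\times\Z$. Applying \eqref{eq:edges} to the edges between adjacent fibres, we see that a recurrent cluster has infinitely many points in every fibre.

Fix $v\in A$ and let $\mathcal T:=\{t\colon(v^*,t)\in I_v\}$, which is infinite by ergodicity. For a recurrent cluster $K$, let $r(K)$ be the distance in $\Z$ between $\{t\colon(v,t)\in K\}$ and $\mathcal T$. As in \cite{HP}, this distance is almost surely attained at infinitely many $t$. Otherwise, let each point of $K\cap F_v$ divide a unit mass equally among the finitely many minimizers. The expected mass sent by $(v,0)$ would be at most $1$ and the expected mass received would be infinite, contradicting shift invariance.

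For $r\ge1$, apply \eqref{eq:edges} to the edges of $F_v$ joining heights at distance $r$ and $r-1$ from $\mathcal T$. This excludes $r(K)=r$, so $r(K)=0$. Now apply \eqref{eq:edges} to the edges from $(v,t)$ to $(v^*,t)$ with $t\in\mathcal T$, to get $K\supseteq I_v$. Hence there is exactly one recurrent cluster, and it contains every $I_v$.

Next explore the cluster of a point $z$. Suppose that the exploration reaches for the first time a fibre $F_v$ with $v\in A$ and $z\notin H_v\times\Z$. No edge incident to $H_v\times\Z$ has been examined yet, so the conditional probability that the cluster is recurrent is at least $p\theta$. By L\'evy's zero--one law, a cluster meeting infinitely many fibres over $A$ is almost surely recurrent.

A transient cluster therefore contains only finitely many edges between $W\times\Z$ and the graphs $H_v\times\Z$. Deleting them leaves finitely many parts, one of which is infinite. This part is not one of the $I_v$, so it is the required cluster of $W\times\Z$.
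\end{proof}

Theorems~\ref{th:cells} and~\ref{th:window} need three lemmas. For an invariant graph $X$, let $B_r(x,y)$ be the expected number of $t$ such that the shortest open path in $X$ from $(x,0)$ to $(y,t)$ has length $r$. Thus $\chi_p^X=\sum_{r\ge0}B_r$. The first lemma is a version of an estimate in \cite{H2}.

\begin{lem}\label{lem:long}
If $\|\chi_p^X\|\le\Lambda$, where $\Lambda\ge1$, then $\|\sum_{r\ge R}B_r\|\le15\Lambda^2e^{-R/(3\Lambda)}$ for all $R\ge0$.
\end{lem}

\begin{proof}
A path of length $r$ can be cut into $k+1$ consecutive, possibly trivial, parts in $\binom{r+k}{k}\ge(r/k)^k$ ways. The BK inequality gives $\binom{r+k}{k}B_r\le(\chi_p^X)^{k+1}$ entrywise. With $k=\lfloor r/(e\Lambda)\rfloor$ we get $\|B_r\|\le\Lambda e^{-k}\le e\Lambda e^{-r/(e\Lambda)}$. Now sum over $r\ge R$.
\end{proof}

For the second lemma, let $G$ be a tree of bounded degree which is a union of edge-disjoint subtrees, called \emph{pieces}. Let $J$ be a set of \emph{marked} vertices containing every vertex shared by two pieces. For distinct $u,v\in J$ in a common piece $P$, let $\kappa(u,v):=\chi_p^X(u,v)$, where $X$ is $P\times\Z$ without the vertical edges over $J$. Set $\kappa=0$ for all other pairs. Let $G(u)$ be the union of the pieces containing $u$.

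\begin{lem}\label{lem:glue}
Suppose that $\chi_p^{G(u)}(u,u)\le\Theta$ for all $u\in J$. Then
\begin{equation}\label{eq:glue}
\chi_p^G(u,v)\le\sum_{j\ge0}\Theta^{j+1}\kappa^j(u,v),\qquad u,v\in J.
\end{equation}
Suppose also that $\Theta\|\kappa\|<1$, that $\|\chi_p^P\|\le\Lambda$ for all pieces $P$, and that each vertex lies in at most $n$ pieces. Then $\|\chi_p^G\|\le n\Lambda+(n\Lambda)^2\Theta/(1-\Theta\|\kappa\|)$.
\end{lem}

\begin{proof}
Take a self-avoiding open path from $(u,0)$ to $(v,t)$. List the marked vertices $u=u_0,\dots,u_j=v$ whose fibres it visits, omitting consecutive repetitions. Cut the path at the first and at the last visit of each such stay. The resulting edge-disjoint parts alternate between paths from $F_{u_i}$ to itself in $G(u_i)\times\Z$, and paths from $F_{u_i}$ to $F_{u_{i+1}}$ with no inner vertex over $J$. The latter lie over a single piece. The BK inequality and summation over all heights give \eqref{eq:glue}.

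A general path either lies over one piece, or can be cut at its first and last vertices over $J$. Hence $\chi_p^G\le\chi^0+\chi^0\chi^J\chi^0$, where $\chi^0:=\sum_P\chi_p^P$ and $\chi^J$ is the restriction of $\chi_p^G$ to $J\times J$. Since $\|\chi^0\|\le n\Lambda$, the second claim follows.
\end{proof}

\begin{lem}\label{lem:wedge}
Let $G$ be an infinite tree with $\|\chi_p^G\|<\infty$, and let $s$ be a vertex. Let $G_n$ consist of $n$ copies of $G$ glued at $s$, and put $\Theta_n:=\chi_p^{G_n}(s,s)$. Then there is $C<\infty$ such that $(1-p^3)^{-\lfloor n/2\rfloor}\le\Theta_n\le C^n$ for all $n\ge1$.
\end{lem}

\begin{proof}
Use the neighbours of $s$ to bridge consecutive points of $F_s$, as in the proof of Proposition~\ref{pro:absorb}. Summing a geometric series gives the lower bound.

Say that a path \emph{crosses level $t$} if it joins $(s,i)$ to $(s,j)$ with $i\le t<j$. By Lemma~\ref{lem:long},
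\[
\sum_{i\le0<j}\pr_p\big((s,i)\conn(s,j)\text{ in }G\times\Z\big)\le\sum_r rB_r(s,s)<\infty,
\]
and each term on the left is smaller than $1$. By the Harris inequality, with some probability $c>0$ no open path of $G\times\Z$ crosses level $0$. With probability at least $c^n$ this holds in all $n$ copies.

Let $t\ge4k^2$ with $k\ge1$. If $(s,0)\conn(s,t)$ in $G_n\times\Z$, then each of the levels $4ki$, $0\le i<k$, is crossed by an open path over a single copy. Crossings of different levels by paths of length at most $k$ are independent events. Therefore
\[
\pr_p\big((s,0)\conn(s,t)\text{ in }G_n\times\Z\big)\le(1-c^n)^k+nk\sum_{r>k}rB_r(s,s).
\]
Take $k=\lfloor\sqrt t/2\rfloor$ and sum over $t$. By Lemma~\ref{lem:long}, $\Theta_n\le C'(c^{-2n}+n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cells}]
Fix $p<1/2$. All constants depend only on $p$.

\smallskip\noindent\emph{Step 1: a base tree.}
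Let $\T$ be the $3$-regular tree with each edge replaced by a path of length $L$. Apply Lemma~\ref{lem:glue} with these paths as pieces and their endpoints marked. Lemma~\ref{lem:wedge}, with $G=\Z$ and $n=3$, provides a value of $\Theta$ independent of $L$. Moreover $\|\kappa\|\le3\chi_p^\Z(0,L)\to0$. Hence we may fix $L$ so that $\Lambda:=\|\chi_p^\T\|<\infty$. By Lemma~\ref{lem:long} there are $C_0$ and $\rho<1$ such that $\|\sum_{r\ge R}B_r\|\le C_0\rho^R$ for all invariant subgraphs of $\T\times\Z$.

\smallskip\noindent\emph{Step 2: the cell.}
Apply Lemma~\ref{lem:wedge} to $\T$ and a vertex $s$ of degree $3$. Since $1\le\Theta_n\le C^n$, there is $K\ge1$ such that $\Theta_{n+2}\le K\Theta_n$ for infinitely many $n$. Let $n\to\infty$ along these values and write $T:=\Theta_n$. Then $T\to\infty$ and $n=O(\log T)$. Let $Y$ consist of $n$ copies of a ball of $\T$ around $s$, glued at $s$. We take the radius so large that $\chi_p^Y(s,s)\ge T/2$.

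Let $h$ be the largest integer with $p^{Lh}\ge T^{-1/4}$. Then $N:=2^h\ge T^c$ for some $c>0$ and all large $n$. Take the binary tree of height $h$ with root $s$, replace each edge by a path of length $L$, and prolong each leaf by a \emph{tail}, a path of length $LD$. This is a cell $\Delta_D\subseteq\T$, whose $N$ exits are the ends of the tails. The numbers $x_D:=\chi_p(\Delta_D)$ satisfy
\[
x_0\ge T^{-1/4},\qquad x_{D+1}\ge p^Lx_D,\qquad \sqrt N\,x_D\le C_0\rho^{L(h+D)}.
\]
The last inequality holds because the $\ell^2$ norm of a row is at most the operator norm.

Let $D$ be the least integer with $KT\sqrt N\,x_D\le1/4$. Write $\Delta=\Delta_D$, $x=x_D$ and $\ell=L(h+D)$. Then $D\ge1$, and minimality gives
\begin{equation}\label{eq:tune}
p^L/4\le KT\sqrt N\,x\le1/4,\qquad \ell=O(\log T).
\end{equation}
The cell $Q$ is obtained by gluing $Y$ and $\Delta$ at the root $s$. Its exits are those of $\Delta$.

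\smallskip\noindent\emph{Step 3: the norm is finite.}
Apply Lemma~\ref{lem:glue} to $T(Q)$, with the junctions marked and the copies of $Y$ and $\Delta$ as pieces. A junction lies in one copy of $Y$ and at most two copies of $\Delta$. Their union embeds in $n+2$ copies of $\T$ glued at $s$, so we may take $\Theta=KT$.

Let $y$ be the connectivity between the two ends of a tail, computed in the part of $\widehat\Delta$ over that tail. Then $x\ge p^{Lh}y$, so $y\le T^{-3/4}$. The entries of $\kappa$ from roots to exits form a matrix of norm $\sqrt N\,x$, and so do the transposed entries. A path between two exits of one cell traverses two tails, so by the BK inequality the remaining entries form a matrix of norm at most $\Lambda y^2$. Thus
\[
\Theta\|\kappa\|\le1/2+K\Lambda T^{-1/2}<1
\]
for large $n$, and $\|\chi_p^{T(Q)}\|<\infty$.

\smallskip\noindent\emph{Step 4: the mean exceeds one.}
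Let $U_t$ be the event that $(s,0)\conn(s,t)$ in $Y\times\Z$. Lemma~\ref{lem:glue}, with $s$ as the only marked vertex, gives $\|\chi_p^Y\|=O(n^2T)$. By Lemma~\ref{lem:long} there is an integer $T'=O(T\log^3T)$ with
\[
\sum_{|t|\le T'}\pr_p(U_t)\ge T/4.
\]
Choose an integer $R=O(\log T)$ with $C_0\rho^R\le p^\ell/2\le x/2$. Fix an exit $v$. Let $V_t$ be the event that $(s,t)$ is joined to $F_v$ in $\widehat\Delta$ by an open path of length at most $R$, and put $\beta:=\pr_p(V_t)$. Then $\beta\le x\le(2R+1)\beta+x/2$. By \eqref{eq:tune},
\[
\frac{c'}{\sqrt N\log T}\le T\beta\le\frac1{\sqrt N}.
\]

Restrict $t\in[-T',T']$ to a residue class modulo $2R+1$ on which the sum of the $\pr_p(U_t)$ is at least $T/(8R+4)$. On this class the events $V_t$ are independent, and $\pr_p(U_t\cap V_t)\ge\beta\,\pr_p(U_t)$ by the Harris inequality. The Bonferroni inequality yields
\[
m_p(Q)\ge N\,\pr_p\Big(\bigcup_t(U_t\cap V_t)\Big)\ge\frac{NT\beta}{8R+4}-N(2T'+1)^2\beta^2\ge\frac{c''\sqrt N}{\log^2T}-O(\log^6T).
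\]
Since $N\ge T^c$, this exceeds $1$ for large $n$. We fix such an $n$.

\smallskip\noindent\emph{Step 5: nearby parameters.}
The function $p'\mapsto m_{p'}(Q)$ is a supremum of polynomials, so it exceeds $1$ near $p$. For $p'>p$, percolation with parameter $p'$ is the union of independent percolations with parameters $p$ and $\varepsilon=(p'-p)/(1-p)$. Cut a path at the edges which are open only in the second one. The BK inequality gives
\[
\chi_{p'}^{T(Q)}\le\sum_{j\ge0}\big(\varepsilon\,\chi_p^{T(Q)}(\mathsf A+2I)\big)^j\chi_p^{T(Q)},
\]
where $\mathsf A$ is the adjacency matrix of $T(Q)$. The series converges in norm for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:window}]
Let $Q$ have $d$ exits, at distance $\lambda$ from the root. By Lemma~\ref{lem:long} there are $C_0\ge1$ and $\rho<1$ such that
\begin{equation}\label{eq:decay}
\Big\|\sum_{r\ge R}B_r\Big\|\le C_0\rho^R\qquad(R\ge0)
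\end{equation}
for all $p\le b$ and all invariant subgraphs of $T(Q)\times\Z$.

\smallskip\noindent\emph{Step 1: a family of cells.}
Let $\Gamma=\Gamma(h,D)$ consist of the first $h$ generations of cells of $T(Q)$, with each final exit prolonged by a path of length $\lambda D$. This is a cell with $N=d^h$ exits, at distance $\ell=\lambda(h+D)$ from the root. Using the embedded branching process and horizontal paths, we get for all $p$
\begin{equation}\label{eq:lower}
m_p(\Gamma(h,0))\ge m_p(Q)^h,\qquad m_p(\Gamma(h,D+1))\ge p^\lambda\,m_p(\Gamma(h,D)).
\end{equation}
Let $\sigma_p(\Gamma)$ be the sum of $\chi_p^{\widehat\Gamma}(v,v')$ over the exits $v'\ne v$; it does not depend on the exit $v$. Testing \eqref{eq:decay} on the indicator functions of the root and of the set of exits gives, for $p\le b$,
\begin{equation}\label{eq:upper}
\sqrt N\,\chi_p(\Gamma)\le C_0\rho^\ell,\qquad\sigma_p(\Gamma)\le C_0\rho^{2D}.
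\end{equation}

We claim that for fixed $p\le b$ and $p'>p$,
\begin{equation}\label{eq:gain}
m_{p'}(\Gamma)/\bar m_p(\Gamma)\to\infty\qquad\text{as }h+D\to\infty.
\end{equation}
Take an integer $K$ with $\rho^K\le p$. In the sum defining $\chi_p(\Gamma)$ each term is at most $q_p(\Gamma)$. By \eqref{eq:decay}, the terms with $|t|>K\ell$ add up to at most $C_0\rho^{K\ell}\le C_0p^\ell\le C_0q_p(\Gamma)$. So $\chi_p(\Gamma)\le(2K\ell+1+C_0)q_p(\Gamma)$. On the other hand, (F1) and \eqref{eq:upper} give $q_{p'}(\Gamma)/q_p(\Gamma)\ge(C_0\rho^\ell)^{\gamma-1}$, which grows exponentially in $\ell$. This proves \eqref{eq:gain}.

\smallskip\noindent\emph{Step 2: two estimates.}
Consider $W=W(\Gamma_0,\Gamma_1,\dots)$, where $\Gamma_k=\Gamma(h_k,D_k)$ has $N_k$ exits and
\begin{equation}\label{eq:standing}
h_{k+1}-h_k\in\{0,1\},\qquad16\,C_0^4\rho^{2D_k}\le1.
\end{equation}
This tree embeds in $T(Q)$, so for $p\le b$ there is no recurrent cluster.

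Let $p\le b$ and $M_k(p):=4C_0\bar m_p(\Gamma_k)$. For a junction $u$ of generation $k$ put $f_p(u):=\prod_{j<k}M_j(p)^{-1}$. We apply Lemma~\ref{lem:glue} with the cells as pieces, the junctions marked and $\Theta=C_0$. Separating the children, the parent and the siblings of $u$,
\[
\frac{C_0(\kappa f_p)(u)}{f_p(u)}\le\frac{C_0\bar m_p(\Gamma_k)}{M_k(p)}+4C_0^2N_{k-1}\chi_p(\Gamma_{k-1})^2+C_0\sigma_p(\Gamma_{k-1})\le\frac34,
\]
by \eqref{eq:upper} and \eqref{eq:standing}; for $k=0$ only the first term is present. Then \eqref{eq:glue} gives
\begin{equation}\label{eq:first}
\sum_{v\text{ junction}}\chi_p^W(o,v)f_p(v)\le4C_0.
\end{equation}
In particular, the probability that $(o,0)$ reaches a fibre over a junction of generation $k$ is at most $4C_0\prod_{j<k}M_j(p)$. If this product tends to $0$, then the cluster of $(o,0)$ is almost surely finite, and by the Harris inequality so are all clusters.

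Now let $p$ be arbitrary, and suppose that $m_p(\Gamma_j)\ge2d$ for all $j\ge k$. Start the embedded branching process $(Z_n)_{n\ge k}$ from points over $z$ distinct junctions of generation $k$. Put $\mu_n:=\prod_{k\le j<n}m_p(\Gamma_j)$. In generation $j$ the offspring variance is at most $N_jm_p(\Gamma_j)$, and $N_j\le d^{j-k}N_k$. Hence the mean-one martingale $Z_n/(z\mu_n)$ has variance at most $\sum_{j\ge k}N_j/(z\mu_{j+1})\le N_k/(zd)$. The second moment inequality gives
\begin{equation}\label{eq:second}
\pr_p\big(\lim_nZ_n/\mu_n>0\big)\ge\big(1+N_k/(zd)\big)^{-1}.
\end{equation}
For $z=N_{k-1}$ the right-hand side is at least $1/2$.

\smallskip\noindent\emph{Step 3: the tree $W$, and part \textup{(1)}.}
For large $h$ let $D(h)$ be the largest $D$ with $m_a(\Gamma(h,D))\ge2d$. It is finite by \eqref{eq:upper}. By \eqref{eq:lower}, $D(h)\to\infty$ and
\[
2d\le m_a(\Gamma(h,D(h)))\le2d\,a^{-\lambda}.
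\]
Put $D_k:=D(h_k)$, where $h_0$ is large and $h_k\to\infty$ with increments $0$ or $1$, so that \eqref{eq:standing} holds. By keeping each value of $h$ for sufficiently many generations, we also ensure that
\begin{equation}\label{eq:slow}
\sum_ka^{|\Gamma_k|}=\infty,
\end{equation}
where $|\Gamma_k|$ is the number of edges of $\Gamma_k$.

The set $A$ will consist of junctions, so the statement about rays follows from $D_k\to\infty$. If $p<a$, then \eqref{eq:gain} with $p'=a$ gives $M_k(p)\to0$, and (1) follows from Step~2.

\smallskip\noindent\emph{Step 4: the set $A$, and part \textup{(2)}.}
We choose $A$ at random, including each junction $v$ independently with probability $f_b(v)\le1$. In particular $o\in A$. By \eqref{eq:first}, for almost every $A$,
\begin{equation}\label{eq:A1}
\sum_{v\in A}\chi_b^W(o,v)<\infty.
\end{equation}

Let $u$ be a junction of generation $k-1$. Consider the $N_{k-1}$ points at height $0$ over the exits of the cell rooted at $u$. Let $\mathcal E_u$ be the event that this set of points is connected to infinitely many fibres over $A$, using only edges of the graphs $\widehat\Gamma$ of generation at least $k$. We claim that for almost every $A$,
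\begin{equation}\label{eq:A2}
\pr_p(\mathcal E_u)\ge1/2\qquad\text{for all junctions $u$ and all }p>b.
\end{equation}
Since $\mathcal E_u$ is increasing, it suffices to treat one $u$ and one rational $p>b$. Run the embedded branching process from the above points. By \eqref{eq:gain}, $m_p(\Gamma_j)/M_j(b)\to\infty$. So by \eqref{eq:second}, with probability at least $1/2$ we have $Z_n\prod_{j<n}M_j(b)^{-1}\to\infty$. Given such a configuration, the probabilities $f_b(v)$ of the reached junctions have infinite sum, so almost surely infinitely many of them lie in $A$. Fubini's theorem gives \eqref{eq:A2}.

Fix a set $A$ satisfying \eqref{eq:A1} and \eqref{eq:A2}, and let $p\in[a,b]$. By \eqref{eq:second} with $k=0$ and $z=1$, the cluster of $(o,0)$ is infinite with positive probability. It is almost surely not recurrent, and by \eqref{eq:A1} it has finitely many points in $A\times\Z$. This proves (2).

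\smallskip\noindent\emph{Step 5: part \textup{(3)}.}
Let $p>b$ and fix a point $w$ of $W\times\Z$. Let $\mathcal B$ be the event that its cluster meets infinitely many fibres over $A$. Let $\cF_k$ be generated by the edges of the graphs $\widehat\Gamma$ of generation smaller than $k$. Let $R_k$ be the event that these edges connect $w$ to some point $(u,t)$, with $u$ a junction of generation $k$. If the cluster of $w$ is transient, then $R_k$ occurs for all large $k$.

On $R_k$ choose such a point $(u,t)$ in an $\cF_k$-measurable way. Let $E_k\subseteq R_k$ be the event that, in addition, all horizontal edges at height $t$ over the cell rooted at $u$ are open. Then $E_k\in\cF_{k+1}$, and $\pr_p(E_k\mid\cF_k)=p^{|\Gamma_k|}$ on $R_k$. By \eqref{eq:slow} and the conditional Borel--Cantelli lemma, infinitely many $E_k$ occur almost surely on the event that the cluster is transient.

On $E_k$ we have $\pr_p(\mathcal B\mid\cF_{k+1})\ge1/2$, by \eqref{eq:A2} and shift invariance. L\'evy's zero--one law now shows that $\mathcal B$ occurs almost surely when the cluster is transient. This proves (3).

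\smallskip\noindent\emph{Step 6: part \textup{(4)}.}
Let $D'(h)$ be the least $D$ with $4C_0\bar m_a(\Gamma(h,D))\le1/2$. It is finite by \eqref{eq:upper} and tends to infinity by \eqref{eq:lower}. Build $W'$ from the cells $\Gamma(h_k,D'(h_k))$, with $h_k=h_0+k$ and $h_0$ large. All its rays are thin, so it is strongly amenable. By Step~2 there is no infinite cluster for $p\le a$.

Let $p\in(a,b]$. By minimality $\bar m_a(\Gamma(h,D'(h)-1))>1/(8C_0)$. Hence \eqref{eq:gain} and \eqref{eq:lower} give $m_p(\Gamma(h,D'(h)))\to\infty$. By \eqref{eq:second}, applied with a large $k$, there is an infinite cluster with positive probability. It is transient, and Remark~\ref{rem:ergodic} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Clearly (2) implies (3), and (3) implies (1) by Proposition~\ref{pro:necessary}. Assume (1). If $S$ is empty we take $G=H$. Otherwise, by Theorem~\ref{th:cells}, cover $[\delta,1/2-\delta]$ by finitely many open intervals, on each of which some cell is admissible. Write $S=\bigcup_{i\ge1}[a_i,b_i]$, with repetitions allowed, where each $[a_i,b_i]$ lies in one of these open intervals.

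Let $W_i$, $o_i$ and $A_i$ be given by Theorem~\ref{th:window} for $[a_i,b_i]$. Take a ray $x_1,x_2,\dots$ and join $o_i$ to $x_{i^2}$ by an edge, for every $i$. Call the resulting tree $W$, and put
\[
A:=\bigcup_{i\ge1}\big(A_i\cup\{x_{i^2}\}\big),\qquad G:=W[A].
\]
Only finitely many cells $Q$ are involved, so $G$ has bounded degree.

A ray of $G$ eventually follows $(x_j)$, or stays in some $W_i$, or stays in some $H_v$. In the first two cases it contains arbitrarily long runs of vertices of degree $2$. In the third it traverses arbitrarily long segments of $\Z$ which, together with their leaves, have two boundary edges. So all rays are thin and $G$ is strongly amenable.

Let $p\in[a_i,b_i]$. By Theorem~\ref{th:window}(2), with positive probability the cluster of $(o_i,0)$ in $W_i\times\Z$ is transient and has finitely many points over $A_i\cup\{o_i\}$. It is then incident to finitely many edges outside $W_i\times\Z$, and these are all closed with positive conditional probability. So $G\times\Z$ has a transient cluster with positive probability. By Remark~\ref{rem:ergodic} it has infinitely many almost surely.

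Finally let $p\in[\delta,1)\setminus S$. By Proposition~\ref{pro:absorb}, it suffices to show that $W\times\Z$ has no transient cluster $K$ meeting only finitely many fibres over $A$. Such a cluster meets finitely many of the fibres $F_{x_{i^2}}$, so it has finitely many points over the ray $(x_j)$. Removing them leaves finitely many parts. One part is a transient cluster of some $W_i\times\Z$ which meets finitely many fibres over $A_i$. Since $p\notin[a_i,b_i]$, parts (1) and (3) of Theorem~\ref{th:window} show that this has probability zero.
\end{proof}

\end{document}
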